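\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Global Weak-Chaos Superdiffusion with Any Prescribed Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kicked rotors are constructed for which the global superdiffusion of
arbitrarily weak chaos, known so far from numerics, can be {\em proved}. Their
forces are small, piecewise smooth perturbations of an integrable sawtooth.
Each rotor has two large accelerator-mode islands and a stochastic web of
positive area which is {\em ergodic on the whole cylinder} and has a positive,
arbitrarily small Lyapunov exponent. The energy of an ensemble in the web grows
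as $n^{\mu}$, where $\mu$ is {\em any} prescribed number in $(1,2)$. The
asymptotics of all moments of order at least two and the limiting L\'evy law
are obtained exactly. For the sawtooth map perturbed by a sine, a closed
formula is derived for the height of the steps seen in chaotic flights.
\end{abstract}
\maketitle

Much of what is known about chaotic transport in Hamiltonian systems comes from
the kicked rotor. Its angle $x\in[-\pi,\pi)$ and momentum $p$ evolve on a
cylinder according to
\begin{equation}
p_{n+1}=p_n+f(x_n),\qquad x_{n+1}=x_n+p_{n+1}\ \ \text{mod }2\pi . \label{map}
\end{equation}
A strong sinusoidal force $f$ can produce accelerator-mode islands (AIs)
\cite{chir}. Chaotic orbits which stick to them make long flights, and one
observes {\em superdiffusion}, $\langle p_n^2\rangle\propto n^\mu$ with
$1<\mu<2$ \cite{ai}. Dana \cite{dana} discovered that strong chaos is not
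needed. He considered
\begin{equation}
f(x)=Ks(x)+\kappa g(x), \label{force}
\end{equation}
where $s$ is the $2\pi$-periodic function equal to $x$ on $[-\pi,\pi)$,
$-4<K<-2$, and $g$ is smooth. He showed that AIs persist as $\kappa\to0$, and he
found numerically a superdiffusive chaotic region which is {\em global}, i.e.,
extends over all $x$ and $p$. For $K=-3$, $g=\sin x$, $\kappa=0.3$, an ensemble
started near $(0,-\pi)$ gave $\mu\approx1.96$ over $12000$ kicks.

To our knowledge, a law $n^\mu$ with $1<\mu<2$ has not been proved for a chaotic
region of positive area of any map (\ref{map}), weakly or strongly chaotic. The
exponents in the literature rest on numerics or on statistical models
\cite{meiss}, and it has been argued that the superdiffusion of the standard map
is only a transient \cite{hars}. Dana and Roitberg \cite{dr} calculated the
ratchet current of a weakly chaotic sawtooth-like rotor, under a numerically
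supported assumption on its chaotic region. Chaos of positive area has been
proved for some piecewise linear forces \cite{woj}, for special maps near the
identity \cite{bt}, and recently for very strong sinusoidal forces \cite{ent},
but these results do not concern transport. Exact anomalous laws are known for
nonchaotic maps \cite{lpv} and, outside the class (\ref{map}), for intermittent
systems and billiards with cusps \cite{stable}.

In this paper, we prove that global superdiffusion of arbitrarily weak chaos
exists, and that it occurs with every exponent between the normal and the
ballistic one. We take $K=-3$ and allow $g$, like $s$, to have jumps. Our $g$ is
the square wave $\frac12\sgn x$, suitably modified within a distance $O(\kappa)$
of $0$ and $\pm\pi$.

\begin{theorem}
Fix $1<\mu<2$ and $0<\epsilon\le1/4$, and put $\alpha=3-\mu$, $\nu=1/(2-\mu)$.
Let $\kappa=\pi/L$, where $L$ is any sufficiently large integer. There is an
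odd, $2\pi$-periodic, piecewise $C^1$ function $g$, with $|g|\le1$,
$\kappa|g'|\le\epsilon$, and a finite number of jumps independent of $\kappa$,
such that the map (\ref{map}), (\ref{force}) with $K=-3$ has the following
properties.

(a) There are two AIs, each covering at least a fraction $1/8-O(\kappa)$ of
phase space. No orbit has a Lyapunov exponent larger than $2\epsilon$.

(b) There is an invariant set $W$ of positive area in the cylinder,
$2\pi$-periodic in $p$, on which the map is recurrent and ergodic. The support
of $W$ contains a connected network of curves extending over all $x$ and all
$p$. Almost every orbit in $W$ has Lyapunov exponent $(\ln2)/\bar r$, where
$\bar r=3\pi/\kappa+O(1)$.

(c) Up to a null set, $W$ contains the disk of radius $\kappa/12$ around
$(0,-\pi)$. For every ensemble with a Riemann-integrable density in this disk
and every $q\ge2$, one has, as $n\to\infty$,
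\begin{equation}
\langle|p_n-p_0|^q\rangle\sim
\frac{(2\pi)^qAq}{(q-\alpha)(q+1-\alpha)}\,n^{q+1-\alpha},\qquad
A=\frac{48\,(6\nu/\epsilon)^{1/\nu}}{(\nu+1)\,\bar r}. \label{mom}
\end{equation}
In particular, $\langle p_n^2/2\rangle\sim4\pi^2An^\mu/[\mu(\mu-1)]$. Moreover,
for all real $\omega$,
\begin{equation}
\left\langle\exp\frac{i\omega p_n}{2\pi n^{1/\alpha}}\right\rangle\to
\exp\left[-A\,\Gamma(1-\alpha)\cos(\pi\alpha/2)\,|\omega|^\alpha\right].
\label{levy}
\end{equation}
\end{theorem}

The picture behind the proof is as follows. For $\kappa=0$, phase space is tiled
by hexagonal normal islands and triangular AIs \cite{dana}. The square wave
carries orbits slowly along the sides of the hexagons. Each side borders an AI,
and we arrange that the successive AIs are chosen, between the two kinds, by
exact coin tossing. Flights are caused by a pair of opposite kicks which vanish
to order $\nu$ at a point. The first pushes an orbit slowly across the boundary
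layer of the AI, and the second makes it {\em retrace} this motion. Thus a
flight changes $p$ but leaves the coin tossing intact. Realizing a prescribed
map by many shears is an idea we take from Ref.~\cite{bt}; here the realization
must be exact, global, and due to a single force. The forms of (\ref{mom}) and
(\ref{levy}) are those familiar from stochastic L\'evy walks \cite{walk}.
Throughout, sets of zero area are ignored, and ``piecewise'' means with finitely
many pieces.\bigskip

To begin, put $X_n=x_n/\kappa\in[-L,L)$ and $\gamma(X)=g(\kappa X)$. For $K=-3$,
the map (\ref{map}) gives
\begin{equation}
X_{n-1}+X_n+X_{n+1}=\gamma(X_n)+2Lm_n \label{rec}
\end{equation}
with integer $m_n$, and
\begin{equation}
p_n=\kappa(X_n-X_{n-1})-2\pi j_n,\qquad j_{n+1}=j_n+m_n . \label{level}
\end{equation}
Thus $(X_{n-1},X_n)$ is the position on the torus, the integer $j_n$ labels the
cell of the cylinder, and $p_n-p_0$ differs from $-2\pi(j_n-j_0)$ by at most
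$4\pi$. We take $\gamma$ odd, with $\gamma=\frac12+\varphi$ on $(0,L)$ and
$|\varphi|\le\frac12$. Equation (\ref{rec}) is then symmetric under $X\to-X$,
which changes the sign of $m$, and under time reversal, which preserves $m$. The
function $\varphi$ is zero wherever it is not specified below. In particular, it
vanishes on $(0,10)$ and on $(L-1,L)$.

Consider three successive positions $(u,a,v)$ with $a=-L+h$ mod $2L$ and
$|h|<2$. We call this triple a {\em state} and $h$ its {\em depth}. Three kicks,
or one {\em cycle}, later,
\begin{equation}
u'=u+\gamma(v)-\gamma(a),\qquad h'=h+\gamma(u')-\gamma(v). \label{cyc}
\end{equation}
As long as the depth stays in $(0,1)$ and $u',v\in(0,L)$, we have
$\gamma(a)=-\frac12$, $m=0$, and
\begin{equation}
u'=u+1+\varphi(v),\qquad v'=v-1-\varphi(u'),\qquad h=L-\tfrac12-u-v.
\label{side}
\end{equation}
A {\em side} of sign $\sigma=+1$ is an orbit segment which starts at a state
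with $|u|<\frac12$ and ends at the first state with $|v|<\frac12$. A side of
sign $\sigma=-1$ is the image of such a segment under $X\to-X$, and we describe
it by the same coordinates.

Suppose that a side of sign $+1$ ends with $v=\theta$ and depth $h\in(0,1)$. By
(\ref{rec}), the position following $(-L+h,\theta)$ is $L-h+e(\theta)$ mod $2L$,
where $e(\theta)=\frac12\sgn\theta-\theta$. The next side therefore starts at
$(u,h)=C(\theta,h)$, with
\begin{equation}
C(\theta,h)=\begin{cases}
(\theta,\ e(\theta)-h)&\text{if }h<e(\theta)\quad\text{(same sign)},\\
(-\theta,\ h-e(\theta))&\text{if }h>e(\theta)\quad\text{(opposite sign)}.
\end{cases} \label{corner}
\end{equation}
At the corner between sides of signs $\sigma$ and $\sigma'$, one has
$m=-(\sigma+\sigma')/2$. The map $C$ is an involution, with Jacobian $-1$, of
the polygon
\[
\Omega=\{(\theta,h):\ |\theta|<\tfrac12,\ \
0<h<\tfrac18+\max(e(\theta),0)\},
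\]
whose area is $1/4$. The sign is kept precisely on the $C$-invariant triangle
$\Omega_0=\{0<h<e(\theta)\}$, which is one half of $\Omega$. We shall follow the
sides which start at $(u,h)\in\Omega$.\bigskip

We now introduce the flights. Let $w(\xi)=(\epsilon/\nu)\xi^\nu$ for
$0<\xi<1/32$, so that $w<1/128$ and $w'\le\epsilon$. Set
\begin{equation}
\begin{gathered}
\varphi(10+\xi)=-w(\xi),\qquad\varphi(11+\xi)=w(\xi),\\
\varphi=-\tfrac1{25}\ \text{on }(L-2,L-1),\qquad
\varphi=\tfrac1{25}\ \text{on }(L-3,L-2).
\end{gathered} \label{echo}
\end{equation}
Nothing else will be placed within a distance $30$ of $0$ or $L$.

\begin{lemma}
An orbit starting at $z=(\theta,h)\in\Omega$ with $\sigma=+1$ reaches
$u=13+\theta$ at its initial depth $h$. On the way $m=0$, unless $0<\theta<1/32$
and $h<w(\theta)$. In that case the orbit makes one flight, i.e., $m=1$ during
\begin{equation}
\tau(z)=3(2k+23),\qquad k=\lceil(1+h)/w(\theta)\rceil, \label{tau}
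\end{equation}
consecutive kicks.
\end{lemma}

\pf Initially $v>L-2$. By (\ref{side}), $v$ visits $(L-2,L-1)$ and $(L-3,L-2)$
once each, which raises the depth by $1/25$ and then restores it. Next, the
depth is lowered by $w=w(\theta)$ on arrival at $u=10+\theta$, provided
$0<\theta<1/32$. If $h>w$, it is restored in the following cycle.

Let $h<w$. While $10<u<12$ and $|h|<2$, we have $\gamma(v)=\frac12$, so
(\ref{cyc}) reads $h'=h+\varphi(u')$ and $u'-u=\frac12-\gamma(a)$. The last
quantity is $1$ at depths in $(0,1)$, $0$ at depths in $(-1,0)$, and $1/25$ at
depths in $(-2,-1)$. Hence $u$ stays at $10+\theta$ until the depth reaches
$h-kw<-1$. Then $u$ moves to $11+\theta$ in $25$ cycles. It receives no kick
$\varphi$ at the intermediate points, since $1/32<1/25$. Finally $u$ stays at
$11+\theta$ while the depth climbs back to $h$ in steps of $w$. There are
$2(k-1)+25$ states of negative depth. In each of them $a=L+h$, which gives $m=1$
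in the three equations (\ref{rec}) containing this $a$.\epf

We put $\tau(z)=0$ if there is no flight. Note that the duration of a flight is
always {\em odd}.\bigskip

The rest of $\varphi$ is used to rearrange $\Omega$. Where $\varphi=0$, a cycle
is the translation of $(u,v)$ by $(1,-1)$. We therefore regard states modulo
this translation, with coordinates $(u\text{ mod }1,\,h)$, and write
${\cal A}(h_1,h_2)$ for the annulus $h_1\le h\le h_2$. By a {\em shear} we mean
a map
\[
(u,v)\mapsto(u,\,v-F(u))\qquad\text{or}\qquad(u,v)\mapsto(u+F(v),\,v),
\]
with $F$ piecewise affine and of period $1$. Its amplitude is $\sup|F|$. In the
coordinates $(u,h)$, shears do not depend on the integer $L$.

A shear is produced by a {\em block}, namely $\varphi=F/N$ on $(d,d+N)$ for the
first type or on $(L-d-N,L-d)$ for the second, with integers $d$ and $N$. We
choose $N$ so large that $|\varphi|\le\frac12$ and $|\varphi'|\le\epsilon$, and
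we leave gaps of length $10$ between the intervals $(d,d+N)$ of successive
blocks. In (\ref{side}), both $u$ and $u'$ are within $2$ of $L-v$, so the blocks
are met one at a time and in order. The variable crossing a block moves by
exactly $1$ per cycle, and so the same kick $F/N$ is applied $N$ times. Thus a
sequence of blocks produces the corresponding product of shears, provided the
depth stays in $(0,1)$.

Call a state {\em occupied} if it belongs to a side starting in $\Omega$. In a
gap, the occupied states fill the lift to the $(u,v)$ plane of the current image
of $\Omega$. Over each unit interval of a block, they fill the lift of the image
under a {\em partial product}, consisting of the preceding shears and a fraction
$i/N$ of the current one. The next lemma moves any polygon to a vacant place
without cutting the web.

\begin{lemma}
Let $P\subset D\subset{\cal A}={\cal A}(0.05,0.95)$ be polygons, and let
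$G:P\to{\cal A}\setminus D$ be a piecewise affine injection with Jacobian $1$.
Assume that $P$ and $GP$ have disjoint closures, that $D\cup GP$ does not fill
${\cal A}$, and that $D\setminus P$ contains an annulus ${\cal A}_*$ of
thickness $0.05$. Then there is a sequence of blocks which acts as $G$ on $P$
and as the identity on $D\setminus P$, and keeps the depth of every point of $D$
in $(0,1)$. If $D$ is occupied before these blocks, there is a path in the
closure of the occupied states which crosses them within the lift of
${\cal A}_*$.
\end{lemma}

\pf A {\em site} is a point $z_i\in{\cal A}$ with an affine chart $c_i$ of
Jacobian $1$, where $c_i(0)=z_i$. Given distinct sites, a permutation $\Pi$ of
them, and a small polygon $Q$ near $0$, let $\Pi_Q$ be the map equal to
$c_{\Pi(i)}c_i^{-1}$ on $c_iQ$ and to the identity elsewhere.

(i) Take three sites with mutual distances at most $2\eta$, and a parallelogram
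$Q$. We claim that for a 3-cycle $\Pi$, the map $\Pi_Q$ is a product of shears
of total amplitude $O(\eta)$, with an absolute implied constant. Choose
$\Lambda\in SL_2(\mathbb R)$ making the edges of $Q$ parallel to the $u$ and $v$
axes, and put $\zeta_1=z_1$, $\zeta_2=z_1+(\eta,0)$, $\zeta_3=z_1+(0,\eta)$.

Three shears of amplitude $O(\eta)$, constant near the points concerned, bring
the $z_i$ to the points $z_1+(i\eta,i\eta)$. The first makes the three values of
$u$ distinct, the second adjusts $v$, and the third adjusts $u$. The same can be
done for the $\zeta_i$. The points $z_1+(i\eta,i\eta)$ differ in both
coordinates, so shears of arbitrarily small amplitude can fix them and have
independently prescribed slopes there. Elementary matrices generate
$SL_2(\mathbb R)$. We thus get a product $V$ of shears, of total amplitude
$O(\eta)$, with $Vc_i(y)=\zeta_i+\Lambda y$ for small $y$.

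Let $U_1$ shift by $(\eta,0)$ the row containing the rectangle
$\zeta_1+\Lambda Q$, and let $U_2$ shift its column by $(0,\eta)$. Modulo
$\mathbb Z^2$, the row and column meet only in this rectangle. Therefore
$U_1U_2U_1^{-1}U_2^{-1}$ permutes the three rectangles $\zeta_i+\Lambda Q$
cyclically and fixes everything else. Conjugation by $V$ proves the claim. We
fix $\eta$ so that the total amplitude is below $0.01$.

(ii) Take a chain of at least five distinct sites, with consecutive distances at
most $\eta$. The 3-cycles of consecutive sites generate the alternating group,
so (i) gives $\Pi_Q$ for every even $\Pi$. Next, a triangle $Q$ is the
intersection of two of the parallelograms $Q',Q''$ obtained by doubling it, and
the commutator of $\Pi'_{Q'}$ and $\Pi''_{Q''}$ is $[\Pi',\Pi'']_Q$. The
alternating group is generated by its commutators. Hence we obtain $\Pi_Q$ for
all even $\Pi$ and all triangles $Q$ with given edge directions which are close
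enough to $0$.

Every partial product in this construction is a permutation of the points of the
sets $c_i(Q'\cup Q'')$, followed by a map which moves no point by more than
$0.01$. So the depth stays in $(0,1)$. Also, the image of $D$ contains the middle
strip of ${\cal A}_*$, of thickness $0.03$, except for holes lying in the images
of the sets $c_i(Q'\cup Q'')$. As $Q$ shrinks, the number of shears, their
slopes, their numbers of pieces, and the block lengths $N$ remain bounded. The
holes of all the partial products together therefore have an arbitrarily short
projection on the $h$ axis. Some line $h={\rm const}$ in the strip misses them
all, and this line is occupied throughout the blocks.

(iii) Triangulate $P$ so that $G$ is affine on each closed triangle $\Delta$. For
$z\in\Delta$, choose a chain from $z$ to $Gz$ which includes a site interior to
${\cal A}\setminus(D\cup GP)$. Give $z$ the chart $y\mapsto z+y$ and $Gz$ the
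chart $y\mapsto G(z+y)$, using the affine extension of $G|_\Delta$. Let $\Pi$ be
the 3-cycle taking $z$ to $Gz$, and $Gz$ to the vacant site. By (ii), any
triangle in $\Delta$ which is close enough to $z$ and has edges parallel to
those of $\Delta$ can be moved by $G$. If its target is vacant, no other
occupied point is moved. By compactness, $\Delta$ can be subdivided into
finitely many such triangles. We move them one after another, and their targets
are vacant because $G$ is injective. Between two moves ${\cal A}_*$ is fully
occupied, so the lines found in (ii) can be joined.\epf

We can now prescribe the chaos. Let $B(y_1,y_2)=(2y_1-d,\,(y_2+d)/2)$, with
$d=\lfloor2y_1\rfloor$, be the baker's map of the unit square, and let
$I(y_1,y_2)=(y_2,y_1)$. The involution $BI$ preserves the lower and the upper
half of the square, and in each half it exchanges two triangles. We use the
Wallace--Bolyai--Gerwien theorem, by which two polygons of equal area are
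related by a piecewise affine bijection with Jacobian $1$.

Define $\Psi$ on the triangle $0<h<e(\theta)/2$ by
\begin{equation}
\Psi(\theta,h)=(1-4h,\ \theta). \label{psi}
\end{equation}
Its image is one of the two lower triangles. On the rectangle
$\Omega\cap\{\theta<0\}$, let $\Psi$ be any piecewise affine bijection with
Jacobian $4$ onto one of the upper triangles. Extend $\Psi$ to $\Omega$ by the
rule $\Psi C=BI\Psi$. Then $\Psi$ maps $\Omega$ onto the square and $\Omega_0$
onto its lower half. The involution $J=\Psi^{-1}I\Psi$ satisfies
\begin{equation}
CJ=\Psi^{-1}B\Psi . \label{baker}
\end{equation}

Time reversal acts on states by $R(u,v)=(v,u)$, and it preserves every annulus.
Let $P_2$ be the union of ${\cal A}(0,0.1)\subset\Omega$ and its image under
$J$, and let $P_1=\Omega\setminus P_2$. Both are $J$-invariant, and the area
$a_1$ of $P_1$ lies in $[0.05,0.15]$. The involutions $J$ and $R$ have Jacobian
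$-1$ and polygonal fundamental domains. By matching fundamental domains and
extending by symmetry, we get a piecewise affine bijection $S$ with Jacobian $1$
such that
\[
SJ=RS,\qquad SP_1={\cal A}(0.3-a_1,\,0.3),\qquad SP_2={\cal A}(0.05,\,0.3-a_1).
\]
We produce $S$ by blocks, starting at $d=30$, in three stages. First we add
$0.3$ to the depth, in $30$ equal steps. Then we move $P_1$ to its target by
Lemma 2, with ${\cal A}_*\subset{\cal A}(0.3,0.4)$. Finally we move $P_2$, with
${\cal A}_*\subset SP_1$. This completes the definition of $g$. The blocks do
not depend on $L$, so $\varphi=0$ on $(H,L-H)$ for some $H$ independent of $L$.

The second half of a side is determined by time reversal. In the long stretch
where $\varphi=0$, the orbit of $z\in\Omega$ visits all the lifts of $Sz$. Take
one with $u$ near $L/2$. Its reversal is a lift of $RSz=SJz$, so it lies on the
orbit of $Jz$. From there on, the orbit of $z$ is the orbit of $Jz$ run
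backwards. It makes a second flight, of duration $\tau(Jz)$, and it ends at
$(v,h)=Jz$. The next side thus starts at $CJz\in\Omega$.

Let $\Sigma$ be the set of points $(X_{n-1},X_n)=\pm(-L+h,\theta)$ with
$(\theta,h)\in\Omega$. We label a point of $\Sigma$ by the data $(z,\sigma)$ of
the side which follows it. Since $|X_n|<\frac12$ occurs only at corners, one
side is one first return to $\Sigma$. We define $W$ as the lift to the cylinder
of the union of all orbits through $\Sigma$. The set $\Sigma$ contains the
rectangle $|X_n|<\frac12$, $|X_{n-1}-L|<\frac18$ (mod $2L$), and hence the disk
in (c).

Write $\Psi z_0=(0.d_0d_1\ldots,\ 0.d_{-1}d_{-2}\ldots)$ in binary notation. By
(\ref{baker}), each side shifts the digits. The sign is kept after side $k$ if
and only if $z_{k+1}\in\Omega_0$, which means $d_k=0$. Thus
\begin{equation}
\sigma_{k+1}=(-1)^{d_k}\sigma_k . \label{coin}
\end{equation}
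With respect to the normalized area $\Prob$ on $\Sigma$, {\em the signs
$\sigma_k$, $k\in\mathbb Z$, are independent fair coin tosses}, and they
determine the orbit on the torus.

The duration of a side is
$r(z)=r_0(z)+(\tau(z)-3)_++(\tau(Jz)-3)_+$. Here $r_0=3L+O(1)$ is the duration
for $w=0$, which is constant on finitely many polygons. By (\ref{tail}) below,
$\tau$ is integrable, and it does not depend on $L$. Hence
$\bar r=\E r=3L+O(1)$. The return map has Lyapunov exponent $\ln2$, because
$D\Psi$ takes finitely many values. By the ergodic theorem, the exponent per
kick is $(\ln2)/\bar r$.

To find the network in (b), start at $(u,h)=(-\frac12,0)$, go to $h=0.1$, and
follow this line. It remains occupied through (\ref{echo}), since
$1/25<0.1<1/8-1/128$. It can be continued through the first stage of $S$, whose
steps $0.01$ are smaller than the thickness $1/8$. Lemma 2 continues it through
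the other two stages, and between them the adjacent annuli ${\cal A}(0.3,0.4)$
and $SP_1$ are both occupied. Reflection by $R$ completes the path along the
whole side. The corresponding pairs $(a,v)$ form a curve on the torus from the
point $(L,L)$ to the above rectangle in $\Sigma$. Together with its negative, it
gives a closed curve on which $X_n$ winds once and $X_{n-1}$ stays near $L$. The
pairs $(u,a)$ give in the same way a closed curve through $(L,L)$ on which
$X_{n-1}$ winds once and $X_n$ stays near $L$. On the cylinder, the second curve
lifts to a single curve extending over all $p$. Every lift of the first curve
meets it and extends over all $x$.

For (a), take three positions in $(H,L-H)$ with sum $2L+\frac12$. By
(\ref{rec}), they are permuted cyclically, with $m=1$ at all times. Such triples
fill a triangle of area $\frac12(L-3H-\frac12)^2$ in a torus of area $4L^2$, and
$X\to-X$ gives the other AI. The derivative of (\ref{rec}) is everywhere a fixed
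matrix of order $3$ times a shear of slope at most $\epsilon$. In the norm
$(X^2+XX'+X'^2)^{1/2}$, the former is an isometry and the latter has norm at
most $1+2\epsilon$. This proves (a).\bigskip

The remaining assertions depend on the statistics of the flights. Let
$\tau_{2k}=\tau(z_k)$ and $\tau_{2k+1}=\tau(Jz_k)$. These variables all have the
same distribution, and they do not change when all the $\sigma_k$ are reversed.
Side $k$, with the corner preceding it, changes the cell label $j$ by
\begin{equation}
Y_k=\sigma_k(\tau_{2k}+\tau_{2k+1})-\tfrac12(\sigma_{k-1}+\sigma_k).
\label{incr}
\end{equation}
Put $\beta=1/\nu=\alpha-1$. From now on $L$ is fixed, and implied constants may
depend on it.

\begin{lemma}
With $c=24(6\nu/\epsilon)^{1/\nu}/(\nu+1)$ and some $\delta>0$, one has, as
$t\to\infty$ and uniformly in $i\ne i'$,
\begin{equation}
\Prob(\tau_i>t)\sim ct^{-\alpha},\qquad
\E[\min(\tau_i,t)\min(\tau_{i'},t)]=O(t^{2-\alpha-\delta}). \label{tail}
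\end{equation}
Moreover, outside an event of probability $O(2^{-b/2})$, each of $\tau(z)$,
$\tau(Jz)$, $r(z)$ equals its infimum over the dyadic square of side $2^{-b}$
containing $\Psi z$.
\end{lemma}

\pf By (\ref{tau}), a flight lasts $6/w(\theta)+O(1)$. The region
$0<h<w(\theta)<6/t$ has area $6(6\nu/\epsilon)^{1/\nu}t^{-\alpha}/(\nu+1)$, and
$\Omega$ has area $1/4$. This gives the tail.

By (\ref{psi}), the event $\tau_{2k}>t$ forces the digit word $0^{l_0}1^{l_1}$,
with the switch between $d_{k-1}$ and $d_k$. Here $l_0\le l_1$,
$2^{-l_0}=O(t^{-\beta})$, and $2^{-l_1}=O(t^{-1})$. The event $\tau_{2k+1}>t$
forces $1^{l_1}0^{l_0}$, with the switch at the same place. For $i\ne i'$, the
two switches differ in place or in direction. The two words can then overlap
only in a run of equal digits, of length at most $l_1$. Therefore
$\Prob(\tau_i>t,\tau_{i'}>t)\le2^{-2l_0-l_1}=O(t^{-\alpha-\beta})$. For
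$t_2\le t_1$, a weighted geometric mean of this bound and the tail gives
\[
\Prob(\tau_i>t_1,\ \tau_{i'}>t_2)
=O\big(t_1^{-\alpha(1-\chi)}t_2^{-(\alpha+\beta)\chi}\big),\qquad
\chi=(2-\alpha)/3 .
\]
Since $(\alpha+\beta)\chi<1$ and $\beta\chi<2-\alpha$, integration over
$0<t_2\le t_1\le t$ gives the second estimate, with $\delta=\beta\chi$.

Each set $\Psi\{\tau>t\}$ is bounded by at most four monotone arcs, which meet
$O(2^b)$ dyadic squares. The squares met for the integers $0\le t\le2^{b/2}$ have
total area $O(2^{-b/2})$, and so does the set $\Psi\{\tau>2^{b/2}\}$. This proves
the last claim for $\tau(z)$. It follows for $\tau(Jz)$ by applying $I$, and
then for $r$.\epf

We prove ergodicity on the cylinder by Hopf's argument. It is enough to treat the
return map, which shifts the sequence $\boldsymbol\sigma=(\sigma_k)$ and adds
$Y_0$ to $j$. By Atkinson's theorem \cite{atk}, the sums of an integrable
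function of mean zero over an ergodic map are recurrent, so this map is
conservative. By the ratio ergodic theorem \cite{aar}, the sums of an integrable
function $\phi$, divided by those of $2^{-|j|}$, then converge in both time
directions to the same limit. This limit is the conditional expectation of
$2^{|j|}\phi$ on the invariant sets, for the measure weighted by $2^{-|j|}$.

Let $\boldsymbol\sigma'$ be $\boldsymbol\sigma$ with $\sigma_0$ reversed, which
changes only the digits $d_{-1}$ and $d_0$. By Lemma 3,
\begin{equation}
\Prob\big(Y_k(\boldsymbol\sigma')\ne Y_k(\boldsymbol\sigma)\big)=O(2^{-|k|/2}).
\label{far}
\end{equation}
So the sums $\Delta_+$ and $\Delta_-$ of
$Y_k(\boldsymbol\sigma')-Y_k(\boldsymbol\sigma)$, over $k\ge0$ and $k<0$, almost
surely have finitely many nonzero terms. If $\phi$ depends only on $j$ and on
finitely many $\sigma_k$, its limit $\phi^*$ satisfies
\[
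\phi^*(\boldsymbol\sigma',j-\Delta_+)=\phi^*(\boldsymbol\sigma,j)
=\phi^*(\boldsymbol\sigma',j+\Delta_-).
\]
Indeed, the first two points eventually give the same terms in forward time, and
the last two in backward time. Such $\phi$ are dense in $L^1$, so the identity
holds for every bounded invariant function $\phi^*$. The group of periods of
$\phi^*(\boldsymbol\sigma,\cdot)$ is shift-invariant, hence almost surely
constant. It therefore contains every value that $\Delta_++\Delta_-$ takes with
positive probability.

We exhibit two such values. By (\ref{psi}), a flight requires the word $0^51^5$
or $1^50^5$. Prescribe a central word of digits which begins and ends with $1$,
and require that $0^5$ occur nowhere else in $d_{-M}\ldots d_M$. The number of
words of length $M$ avoiding $0^5$ grows faster than $1.9^M$, so this event has
probability at least ${\rm const}\times0.9^M$. For large $M$ this exceeds the
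sum of (\ref{far}) over $|k|>M-5$. With positive probability, then, only the
central word contributes to $\Delta_++\Delta_-$. If it is a long alternating
word, there is no flight before or after the change, and (\ref{incr}) gives the
value $2\sigma_0$. Now take the word $1010^51^l01$, with $d_0$ the first digit of
$1^l$ and $2^{-l}<4w(1/64)$. It produces exactly one flight, which the change
destroys. The value is then $2\sigma_0-\sigma_0\tau_0$, an odd number. Hence $1$
is a period, $\phi^*$ does not depend on $j$, and $\phi^*$ is constant. This
completes the proof of (b).\bigskip

We turn to (c). A Riemann-integrable density lies between two bounded functions
of finitely many $\sigma_k$ with arbitrarily close integrals. We may thus assume
that the density itself is such a function. Upper bounds for $\E$ then apply to
$\langle\ \rangle$ as well. At most $n$ sides begin before time $n$. For these
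sides, replace $\tau_i$ and $r(z_k)$ by the infima in Lemma 3, with $b$ a large
multiple of $\ln n$. This changes nothing outside an event whose probability is
below any prescribed power of $1/n$, and this event is negligible since
$|p_n-p_0|=O(n)$. The replacement preserves the upper bounds in (\ref{tail}) and
the symmetry under reversal of all signs. Collections of sides separated by at
least $\ell=2b+2$ are now {\em independent}.

Let $T=n^{1/\alpha}$, and note that $n\ll T^2\ll n^{3-\alpha}$. By Doob's
inequality, the corners contribute $O(n)$ to the mean square of $j_n-j_0$. Next
consider the flights of duration at most $t$, where $t/T$ is a fixed positive
number. Divide $N\ge\ell$ consecutive sides into groups of $\ell$. By
(\ref{tail}), the total duration of these flights in one group has mean square
$O(\ell t^{2-\alpha}+\ell^2t^{2-\alpha-\delta})=O(\ell t^{2-\alpha})$. The signed
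sums over the even groups are independent and have mean zero, and the same holds
for the odd groups. Apply Doob's inequality to both families, and bound the
square of an unfinished group by the sum of the squared totals of all groups.
The largest displacement $\Xi$ in $j$ which these flights accumulate at any time
during the $N$ sides thus satisfies
\begin{equation}
\E\,\Xi^2=O(Nt^{2-\alpha}). \label{max}
\end{equation}

For $t=T$ and $N=n$, the right side is $O(T^2)$. The corners and the flights with
$\tau_i\le T$ therefore have $q$th moment $O(n^{q-2}T^2)=o(n^{q+1-\alpha})$. By
Minkowski's inequality, they can be dropped from (\ref{mom}). Let $t_i$ be the
starting time of flight $i$. What remains is $\sum_i\pm o_i$, where
$o_i=\min(\tau_i,(n-t_i)_+)$ if $\tau_i>T$ and $o_i=0$ otherwise. As
$\sum_io_i\le n$,
\begin{equation}
\Big|\sum_i\pm o_i\Big|^q=\sum_io_i^q+O\Big(n^{q-2}\sum_{i\ne i'}o_io_{i'}\Big).
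\label{one}
\end{equation}
Indeed, if one term exceeds the sum of the others, this follows from the mean
value theorem. Otherwise it follows from
$(\sum o_i)^2\le2\sum_{i\ne i'}o_io_{i'}$. By (\ref{tail}), the pairs of flights
less than $\ell$ sides apart contribute $O(n\ell\,n^{2-\alpha-\delta})$ to
$\E\sum o_io_{i'}$. By independence, the other pairs contribute
$O((nT^{1-\alpha})^2)=O(T^2)$. The error in (\ref{one}) thus has mean
$o(n^{q+1-\alpha})$.

To evaluate $\sum_i\langle o_i^q\rangle$, let flight $i$ belong to side $k$, and
let $t_i'$ be the starting time of side $k-\ell$. The first $O(\ell)$ flights
contribute only $O(\ell n^{q-\alpha})$. For the others, $\tau_i$ is independent
of the pair formed by $t_i'$ and the density. We have $t_i-t_i'=O(n/\ell)$,
unless one of the $O(\ell)$ flights $i'$ in between is longer than $n/\ell^2$. In
that case
$\min(\tau_i,n)^q\le\ell^2n^{q-2}\min(\tau_i,n)\min(\tau_{i'},n)$, so these cases
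contribute $O(\ell^3n^{q+1-\alpha-\delta})$ in total, which is negligible. By the
ergodic theorem, $(t_i'-k\bar r)/n\to0$ in probability, uniformly in $k\le n$.
Finally, (\ref{tail}) gives, uniformly in $0\le t\le n$,
\[
\E[\min(\tau_i,t)^q;\ \tau_i>T]=\frac{cq}{q-\alpha}\,t^{q-\alpha}+o(n^{q-\alpha}).
\]
With two flights per side, we obtain
\[
\sum_i\langle o_i^q\rangle\sim\frac{2cq}{q-\alpha}\sum_{k\ge0}(n-k\bar r)_+^{q-\alpha}
\sim\frac{2c}{\bar r}\,\frac{q\,n^{q+1-\alpha}}{(q-\alpha)(q+1-\alpha)} .
\]
Since $A=2c/\bar r$, this is (\ref{mom}).

For (\ref{levy}), fix a small $\eta>0$. With probability tending to $1$, time $n$
falls in a side whose index is between $(1-\eta)n/\bar r$ and $(1+\eta)n/\bar r$.
These sides contain a flight longer than $T$ with probability $O(\eta)$. By
(\ref{max}), their other flights contribute $O(\eta T^2)$ in mean square. Hence
we may replace $j_n-j_0$ by the signed sum of the flights in the first
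$\lfloor n/\bar r\rfloor$ sides. In this sum, the flights with $\tau_i\le\eta T$
contribute $O(\eta^{2-\alpha}T^2)$ in mean square, again by (\ref{max}). Call
the other flights long.

Divide the sides into groups of $\lfloor\sqrt n\rfloor$, separated by gaps of
$\ell$ sides. With probability tending to $1$, there is no long flight in the
gaps or in the first and last groups. The other groups are independent of each
other and of the density. One group contains two long flights with probability
$O(\sqrt n\,\ell\,T^{-\alpha-\delta}+n^{-1})=o(n^{-1/2})$. The characteristic
function of the signed sum of its long flights, divided by $T$, is therefore
\[
1-\frac{2c}{\sqrt n}\int_\eta^\infty(1-\cos\omega t)\,\alpha t^{-\alpha-1}dt
+o(n^{-1/2}).
\]
There are asymptotically $\sqrt n/\bar r$ groups. We multiply their
characteristic functions and let $n\to\infty$ and then $\eta\to0$. The integral
tends to $\Gamma(1-\alpha)\cos(\pi\alpha/2)|\omega|^\alpha$, which gives
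(\ref{levy}). The proof of Theorem 1 is complete.\bigskip

We close with an exact result for the case $K=-3$, $g=\sin x$, $\kappa>0$ of
Ref.~\cite{dana}. There the flights were seen to consist of steps, and the number
of accelerating cycles in a step took only two values. The values and their
frequencies were left unexplained. They follow from the period-3 saddle
$x=\pi,\pi,0$. Put $(y,y')=(x_0-\pi,\,x_1-\pi)$ mod $2\pi$. Near the saddle, one
cycle changes $p$ by $3\pi(\sgn y+\sgn y')+O(|y|+|y'|)$. Thus the orbit
accelerates precisely while $y$ and $y'$ have the same sign, and by symmetry we
take both positive. The linearized cycle is
\[
\begin{pmatrix}1-\kappa&-\kappa^2\\ \kappa^2&(1+\kappa)(1+\kappa^2)\end{pmatrix}.
\]
Its eigenvalues are $\lambda^{\pm1}$, with eigenvectors $(-1,\rho)$ and
$(\rho,-1)$, where $\lambda,\rho>1$ satisfy
$\lambda+\lambda^{-1}=2+\kappa^2+\kappa^3$ and $\rho+\rho^{-1}=2/\kappa+1+\kappa$.
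Write $(y,y')=\xi_+(-1,\rho)+\xi_-(\rho,-1)$, and define
\begin{equation}
r_*=\frac{\ln\rho}{\ln\lambda}
=\frac{\operatorname{arccosh}[1/\kappa+(1+\kappa)/2]}
{\operatorname{arccosh}[1+\kappa^2(1+\kappa)/2]} . \label{step}
\end{equation}

\begin{theorem}
Suppose that $r_*$ is not an integer. For small $\eta$, every orbit entering the
quadrant $y,y'>0$ with $\xi_+\xi_-<\eta$ stays there for $\lfloor r_*\rfloor$ or
$\lfloor r_*\rfloor+1$ cycles. The area fraction of the entering points which
take the larger value tends to $r_*-\lfloor r_*\rfloor$ as $\eta\to0$.
\end{theorem}

\pf The quadrant is $|\psi|<\ln\rho$, where $\psi=\ln(\xi_+/\xi_-)$ and
$\xi_\pm>0$. On any bounded range of $\psi$, both $\xi_\pm$ are $O(\sqrt\eta)$
and they are comparable. Each cycle thus adds $2\ln\lambda+O(\sqrt\eta)$ to
$\psi$. Area is uniform in the coordinates $(\xi_+\xi_-,\psi)$, so in the limit
the entering value of $\psi$ is uniform over one step $2\ln\lambda$. It remains
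to count the points of an arithmetic progression with this step in an interval
of length $2\ln\rho$.\epf

For $\kappa=0.3$, $0.2$, and $0.1$, formula (\ref{step}) gives
$r_*\approx6.05$, $11.01$, and $29.07$. The values reported in Ref.~\cite{dana}
along long orbits are $6$ or $7$, $11$ or $12$, and $29$ or $30$. The larger
value had frequency $0.05$, $0.01$, and $0.07$, respectively. The agreement holds
to all the reported digits, with no adjustable parameter.\bigskip

In conclusion, global superdiffusion of weak chaos can be a true asymptotic law.
It occurs on a single ergodic web of positive area, for forces arbitrarily close
to an integrable sawtooth. Its exponent $\mu=2-1/\nu$ is set by the order of one
zero in the force and is independent of the Lyapunov exponent, which is set by
$\kappa$. By (\ref{mom}) and (\ref{levy}), the bulk of the ensemble spreads as
$n^{1/(3-\mu)}$, while the energy is carried by rare flights of duration
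comparable to $n$. The diffusion is thus strongly anomalous in the sense of
Ref.~\cite{strong}. Our perturbations are specially designed and have finitely
many jumps, and we have not described the motion outside $W$ and the AIs. For
$g=\sin x$, Theorem 2 accounts for the steps, but whether the chaotic layer
superdiffuses at asymptotically long times remains open.

\end{document}
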